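\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\Hol}{\mathbb H}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\uu}{\underline u}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Regression with martingale errors: arbitrary smoothness\\
and the exact price of a sequential design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate a regression function at a point when the noise is a martingale increment and the covariates are only assumed to be predictable. We first strengthen the adaptive upper bound of Delattre and Ga\"iffas: it extends to local polynomials of any degree, needs no truncation, holds at all times simultaneously, and its rate can be polynomially smaller. We then compare the error with the minimax accuracy of the realized design, regarded as deterministic. Assuming only bounded conditional variances, one estimator attains this accuracy on pointwise H\"older balls of every order $s>0$, up to a penalty $\log\log n$ if $s\le1$ and $\log n$ if $s>1$. Both penalties are necessary, even for known $s$ and Gaussian noise. For classical H\"older balls in dimension $d$, the same statement holds if and only if $d=1$ or $s\le1$. In the other cases a polynomial loss is unavoidable.
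\end{abstract}

\section{Introduction}

\subsection{Motivations}

Covariates generated by an autoregression, or by an experimenter who looks at past responses, may seldom come near the point where we want to estimate. No deterministic rate can then be guaranteed. Delattre and Ga\"iffas~\cite{DG} showed that adaptation to smoothness remains possible if the error is measured against a random rate. Their Theorem~1 treats a kernel estimator tuned by Lepski's method~\cite{Lep}, and uses no ergodicity.

That theorem has several limits. It exploits smoothness only up to order one, and local polynomials are left open in \cite[Remark~7]{DG}. Its rate is truncated from below by a power of the bandwidth, always carries a logarithm, and is valid on a restricted event. The noise must be subgaussian. Finally, the rate is shown to be optimal only when the covariates are mixing. We know of no later work that removes these limits.

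We proceed in two steps. Theorem~\ref{th:oracle} is an oracle inequality for local polynomials, which implies the bound of \cite{DG} for our estimator. The second step addresses a stronger question: can one do as well as if the realized design had been fixed in advance and the smoothness were known? Theorem~\ref{th:main} says yes, up to an explicit penalty, for all smoothness orders and under a variance condition alone. Theorem~\ref{th:price} shows that this penalty has the right order. Theorem~\ref{th:limits} shows that the restrictions on the function classes in Theorem~\ref{th:main} cannot be dropped.

Our benchmark is the modulus of continuity of Donoho and Liu~\cite{DL}, on classes that go back to Sacks and Ylvisaker~\cite{SY}. For independent data, adaptive local polynomials are studied in \cite{GN,Gai}, and we borrow from \cite{GN} the intersection of confidence intervals. The martingale inequality behind Theorem~\ref{th:oracle} comes from the method of mixtures \cite{PKL,APS}. Bounds with an iterated logarithm and a condition number appear in \cite{WWR}. The estimator of Theorem~\ref{th:main} is built from tests in the manner of Le Cam and Birg\'e~\cite{Bir}, with Catoni's score~\cite{Cat}, whose sequential use is developed in \cite{WR,Wag}.

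The lower bounds use Farrell's argument~\cite{Far} and a stochastic approximation design of the type studied by Lai and Wei~\cite{LW}. A logarithmic cost of adaptive designs in linear regression was proved in \cite{Kha}. Larger costs in kernel regression are due to Lattimore~\cite{Lat} and to Hu and Simchi-Levi~\cite{HS}, who use the sum of a linear and a periodic Sobolev kernel on a two-dimensional domain. Theorem~\ref{th:limits}(a) is a counterpart of their results for H\"older balls. The main novelty here is the upper bound for arbitrary designs, together with the exact boundary between the three regimes.

\subsection{The model}

The sequences $X_k\in\R^d$, $Y_k\in\R$ and $\sigma_k>0$ are observed and adapted to a filtration $(\F_k)_{k\ge0}$, and
\[
Y_k=f(X_{k-1})+\sigma_{k-1}\zeta_k,\qquad \E[\zeta_k\mid\F_{k-1}]=0,\qquad k\ge1 .
\]
We estimate $f(0)$ from the observations that fall in the closed unit ball $B$. This is only a choice of origin and scale. We use one of two assumptions, for all $k\ge1$:
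\begin{itemize}
\item[(G)] $\E[e^{\lambda\zeta_k}\mid\F_{k-1}]\le e^{\lambda^2/2}$ for all $\lambda\in\R$;
\item[(V)] $\E[\zeta_k^2\mid\F_{k-1}]\le1$.
\end{itemize}
Assumption~1 of \cite{DG} gives (G) once $\sigma_k$ is multiplied by a constant. Assumption (V) is much weaker. Our main upper bounds hold for all $n$ simultaneously, hence at any finite stopping time.

\subsection{Lepski's method for local polynomials}

Fix a degree $m\ge0$ and let $U(y)=(y^\alpha)_{|\alpha|\le m}\in\R^D$. The index $0$ refers to the constant monomial. Put $h_j=q^j$ for $j\ge0$, where $q\in(0,1)$, and
\[
L_n(h)=\sum_{k=1}^n\frac{\ind{|X_{k-1}|\le h}}{\sigma_{k-1}^2},\qquad
G_n(h)=\sum_{k=1}^n\frac{\ind{|X_{k-1}|\le h}}{\sigma_{k-1}^2}\,(UU^\top)(X_{k-1}/h).
\]
Let $\HH_n$ be the set of $h_j$ for which $G_n(h_j)$ is invertible, or any observed subset of it. For $h\in\HH_n$ let $\lambda_n(h)$ be the least eigenvalue of $G_n(h)$, and define
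\[
\Lambda_n(h)=\frac1{[G_n(h)^{-1}]_{00}},\qquad
\hat f_n(h)=\Big[G_n(h)^{-1}\sum_{k=1}^n\frac{\ind{|X_{k-1}|\le h}}{\sigma_{k-1}^2}U(X_{k-1}/h)Y_k\Big]_0 .
\]
We have $\Lambda_n(h)\le L_n(h)$, with equality if $m=0$.

Choose $t,\rho\ge0$ and an observed floor $\uu_n>0$. The default is $\uu_n=L_n(1)^{-1/2}$. For $h=h_j$, omitting arguments, set
\begin{align*}
\psi_n(h)&=D+\log(2+j)+\log(3+|\log\lambda_n|)+\log\det(G_n/\lambda_n),\\
u_n(h)&=\Big(\frac8{\Lambda_n}\Big[\psi_n+t+\rho\log_+\frac1{\uu_n\sqrt{\Lambda_n}}\Big]\Big)^{1/2}.
\end{align*}
The determinant term vanishes if $m=0$. For each \emph{level} $u\in\{2^i\uu_n:i\ge0\}$, put
\[
H_u=\min\{h\in\HH_n:u_n(h)\le u\},\qquad I_u=[\hat f_n(H_u)-4u,\ \hat f_n(H_u)+4u].
\]
The set defining $H_u$ is finite. If it is empty, put $I_u=\R$. Let $\hat u$ be the least level such that $\bigcap_{u\ge\hat u}I_u\ne\emptyset$. It exists because $\hat f_n(h)$ takes finitely many values. The estimator $\hat f_n^{\rm L}$ is the midpoint of this intersection.

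\section{Adaptive upper bounds}

\subsection{An oracle inequality}

Let $\tilde f_n(h)$ be $\hat f_n(h)$ with $Y_k$ replaced by $f(X_{k-1})$. Define the bias and the random rate by
\begin{align*}
W_n(h)&=\sup_{h'\in\HH_n,\,h'\le h}\big(|\tilde f_n(h')-f(0)|-u_n(h')\big)_+,\\
R_n&=\uu_n\vee\inf_{h\in\HH_n}\big(W_n(h)\vee u_n(h)\big).
\end{align*}
If $\HH_n$ is empty, set $\hat f_n^{\rm L}=0$ and $R_n=\infty$.

\begin{theorem}\label{th:oracle}
Assume \textup{(G)}. For every $f$ and every $z\ge1$,
\[
\P\big[\exists n:\ |\hat f_n^{\rm L}-f(0)|>16zR_n\big]\le e^{-t}\min\big\{1,(\sqrt{2\rho}/z)^\rho\big\},
\]
where the minimum is read as $1$ if $\rho=0$.
\end{theorem}

\begin{remark}\label{rem:DG}
Theorem~1 of \cite{DG} bounds the error at a stopping time $N$ by $z\bar W(H^*)$ on an event $\Omega'$, except with probability $O(z^{-\rho}(\log z)^{1+\rho/2})$. Section~\ref{sec:compare} recalls this notation and shows that $R_N\le C\bar W(H^*)$ on $\Omega'$, for $m=0$ and suitable $\HH_N$, $\uu_N$. So their bound holds for our estimator, without the logarithm in the tail. With the default choices the gain can be polynomial. If $f$ is constant and $L_n(h)\asymp nh^d$, then $R_n\lesssim(\log\log n/n)^{1/2}$, whereas $\bar W(H^*)\gtrsim n^{-\alpha_0/(2\alpha_0+d)}$ for the fixed parameter $\alpha_0$ of \cite{DG}.
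\end{remark}

\begin{remark}\label{rem:poly}
Suppose that $|f-P|\le w(h)$ on $hB$, where $P$ has degree at most $m$, $P(0)=f(0)$, and $w$ is nondecreasing. The Cauchy--Schwarz inequality gives $|\tilde f_n(h)-f(0)|\le(L_n(h)/\Lambda_n(h))^{1/2}w(h)$. Hence, whatever the conditioning, $W_n(h_j)=0$ as soon as
\[
L_n(h_j)w(h_j)^2\le8\log(2+j)+8\rho\log_+\big(\uu_n^{-1}L_n(h_j)^{-1/2}\big).
\]
Take $w(h)=O(h^s)$ with $s\le m+1$, and the default choices. If $L_n(1)\asymp n$ and the eigenvalues of $G_n(h)$ are of order $nh^d$ at the balancing bandwidth, then $R_n\lesssim(\log\log n/n)^{s/(2s+d)}$ for $\rho=0$, and $R_n\lesssim(\log n/n)^{s/(2s+d)}$ for $\rho>0$.
\end{remark}

\subsection{The accuracy of the realized design}

For $s>0$ write $m_s=\lceil s\rceil-1$. The \emph{pointwise} H\"older ball $\Sigma(s,K)$ consists of the functions $g$ for which there are $a_\alpha$ and $b\ge0$ with
\[
\Big|g(y)-\sum_{|\alpha|\le m_s}a_\alpha y^\alpha\Big|\le b|y|^s\ \text{ on }B,\qquad b+\sum_\alpha|a_\alpha|\le K .
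\]
This extends to all orders the pointwise smoothness used in \cite{DG}. The \emph{classical} ball $\Hol(s,K)$ consists of the $g$ of class $C^{m_s}$ on $B$ with
\[
\sum_{k\le m_s}\sup_B\|D^kg\|+\sup_{y,z\in B,\ 0<|y-z|\le1}\frac{\|D^{m_s}g(y)-D^{m_s}g(z)\|}{|y-z|^{s-m_s}}\le K,
\]
in operator norms. Values outside $B$ are unconstrained. We fix $K$ and write $(F_s)_{s>0}$ for either family. The sets $F_s$ are convex, symmetric and decreasing in $s$, and their elements are bounded by $K$ on $B$.

Put $\I(a)=a^2$ when working under (G), and $\I(a)=\log(1+a^2)$ under (V). Define
\begin{gather*}
\I_n(g)=\sum_{k=1}^n\I\Big(\frac{g(X_{k-1})}{\sigma_{k-1}}\Big)\ind{X_{k-1}\in B},\\
\omega_n(s,t)=\sup\{g(0):g\in F_s,\ \I_n(g)\le t\}.
\end{gather*}
If the design is deterministic and $s$ is known, no estimator is more accurate than $\omega_n(s,t)$ with failure probability below $e^{-2t}/4$; see Proposition~\ref{prop:frozen}. Finally, let
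\[
\ell_n=2\vee\lceil\log(K^2L_n(1))\rceil,\qquad
\pi_n(s)=\begin{cases}\log\ell_n&\text{if }s\le1,\\ \ell_n&\text{if }s>1.\end{cases}
\]

\begin{theorem}\label{th:main}
Assume \textup{(G)} or \textup{(V)}, and let $t_n\ge0$ be observed. The estimator $\hat f_n$ of Section~\ref{sec:tests}, which does not depend on $s$, has the following property. There is a random variable $T$ with $\P[T>z]\le e^{-z}$ for all $z\ge0$ such that
\[
|\hat f_n-f(0)|\le C\,\omega_n\big(s,\ C(t_n+\pi_n(s))\big)
\]
for every $n$ with $T\le t_n$ and every $s$ with $f\in F_s$. Here $C\ge1$ depends only on $s$ and $d$. This holds for pointwise balls without restriction, and for classical balls if $d=1$ or $s\le1$.
\end{theorem}

\begin{remark}
Polynomial tails of any order follow by taking $t_n=\rho\ell_n$ with $\rho>0$. Constant functions show that $\omega_n(s,1)\ge Ke^{-\ell_n/2}$. The error never exceeds $2K$, so it is at most $2e^{T/(2\rho)}\omega_n(s,1)$ when $T>t_n$. Thus, for $z\ge C$,
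\[
\P\big[\exists n:\ |\hat f_n-f(0)|>z\,\omega_n(s,C(1+\rho)\ell_n)\big]\le(2/z)^{2\rho}.
\]
\end{remark}

\begin{remark}
We do not optimize constants, and we make no claim about the cost of computing $\hat f_n$. The penalty $\pi_n(s)$ is optimal in the worst case over designs. On well-conditioned designs, Remark~\ref{rem:poly} gives a smaller one for $s>1$.
\end{remark}

\section{Stability for sequential tests}\label{sec:tests}

Under (V), linear statistics lack exponential moments. We replace them by monotone scores.

\begin{lemma}\label{lem:score}
There are odd nondecreasing functions $\chi_a$, $a\ge0$, jointly measurable and with $\chi_0=0$, such that
\[
\E\exp\chi_a(\zeta-a)\le e^{-\I(a)/6}
\]
for every centered $\zeta$ satisfying \textup{(G)}, respectively \textup{(V)}.
\end{lemma}

Let $\Phi$ be a countable symmetric set of Borel functions vanishing outside $B$, with costs $c(\phi)=c(-\phi)$ such that $\sum_\phi e^{-c(\phi)}\le1$. For $\phi\in\Phi$ and any function $g$, put $a_k=|\phi(X_{k-1})|/\sigma_{k-1}$ and
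\begin{gather*}
S_n(\phi,g)=\sum_{k=1}^n\chi_{a_k}\Big(\sgn\phi(X_{k-1})\,\frac{Y_k-g(X_{k-1})}{\sigma_{k-1}}-a_k\Big)+\frac{\I_n(\phi)}6,\\
\A_n(t)=\{g:\ S_n(\phi,g)\le t+c(\phi)\text{ for all }\phi\in\Phi\}.
\end{gather*}

\begin{prop}\label{prop:tests}
\textup{(i)} There is $T$ with $\P[T>z]\le e^{-z}$ for $z\ge0$ such that $f\in\A_n(t)$ for all $n$ and all $t\ge T$.

\textup{(ii)} Let $g,g'\in\A_n(t)$ and $v=(g'-g)/2$. If $\phi\in\Phi$ and $\phi v\ge\phi^2$, then $\I_n(\phi)\le6(t+c(\phi))$.
\end{prop}

The condition $\phi v\ge\phi^2$ says that $\phi$ lies between $0$ and $v$. The next lemma provides a small supply of such functions. From now on, in the construction and the proof of Theorem~\ref{th:main}, we take $K=1$ by dividing $Y_k$ and $\sigma_k$ by $K$.

\begin{lemma}\label{lem:net}
For $s>0$ and an integer $\ell\ge2$, there is a finite symmetric set $\Phi(s,\ell)$ of Borel functions vanishing outside $B$ such that
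\[
\log|\Phi(s,\ell)|\le\log\ell+C\tbinom{m_s+d}{d}\big(1+(1-1/s)_+\ell\big),
\]
with $C$ absolute, and such that for each $v\in\Sigma(s,1)$ some $\phi\in\Phi(s,\ell)$ satisfies
\[
\phi v\ge\phi^2,\qquad |v(y)|\le6\big(|\phi(y)|+|y|^s+e^{-\ell}\big)\quad\text{on }B.
\]
\end{lemma}

Let $e_1,\dots,e_d$ be the canonical basis. We take for $\Phi$ all the functions $y\mapsto\phi(y-je^{-\ell}e_1)\ind B(y)$, where $\ell\ge2$, $i,j\in\Z$ and $\phi\in\Phi(e^{i/\ell},\ell)$. The cost of such a function is
\[
\log\big(|\Phi(e^{i/\ell},\ell)|\,\ell^2(2+|i|)^2(2+|j|)^2\big),
\]
minimized over its representations. The condition on the costs holds because $\sum_{\ell\ge2}\ell^{-2}<0.65$ and $\sum_{i\in\Z}(2+|i|)^{-2}<1.04$.

For rational $s>0$, let $J_n(s)$ be the closure of $\{g(0):g\in F_s\cap\A_n(t_n)\}$. These compact sets decrease with $s$. Define
\[
\hat f_n=\sup\{\min J_n(s):\ J_n(s)\ne\emptyset\},
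\]
and $\hat f_n=0$ if they are all empty. Then $\hat f_n$ belongs to every nonempty $J_n(s)$. It is universally measurable, being obtained from projections of Borel sets by countably many operations.

\section{Consistency with the minimax theory}

\subsection{Lower bounds}

The first statement is the usual two-point bound, and justifies the benchmark.

\begin{prop}\label{prop:frozen}
Let $(X_k,\sigma_k)$ be deterministic and $0<r<\omega_n(s,t)$. For any estimator $\hat f$, there are $f\in F_s$ and independent errors satisfying \textup{(G)}, respectively \textup{(V)}, such that $\P[|\hat f-f(0)|\ge r]\ge e^{-2t}/4$.
\end{prop}

In the next two theorems, $\sigma_k\equiv1$ and the $\zeta_k$ are independent standard Gaussian variables. Estimators may depend on $s$, and either function $\I$ may be used. Put $p_n=\log\log n$ if $s\le1$ and $p_n=\log n$ if $s>1$.

\begin{theorem}\label{th:price}
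Let $s>0$, $A\ge1$, and let $F_s$ be either ball with $K=1$. There is $c>0$ such that, for large $n$ and any estimator $\hat f$, some predictable design and some $f\in F_s$ satisfy
\[
\P\big[|\hat f-f(0)|>A\,\omega_n(s,cp_n)\big]\ge1/20 .
\]
\end{theorem}

Here $\pi_n(s)\lesssim p_n$, so Theorem~\ref{th:main} with $t_n=3$ gives the matching upper bound. In particular, at a fixed confidence level, not knowing $s$ adds nothing to the order of the worst-case penalty.

One might hope to cover all classical balls, or to adapt to $K$ and $s$ together. Both hopes fail by a power of $n$. Part (b) below is an instance of the between-class obstruction of Cai and Low~\cite{CL}.

\begin{theorem}\label{th:limits}
In each of the following cases there are $c>0$ and, for each $n$, a predictable design such that every estimator satisfies
\[
\sup_f\P\big[|\hat f-f(0)|>n^c\,\omega_n(s,n^c)\big]\ge1/2-o(1).
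\]
\textup{(a)} $d\ge2$, $s>1$, and $f$ ranges over $F_s=\Hol(s,1)$.

\noindent\textup{(b)} $d=1$, and $f$ ranges over the two balls $\Sigma(2,1)$ and $\Sigma(1,n^{-1/8})$, each being used with its own modulus $\omega_n$.
\end{theorem}

\subsection{Deterministic rates}

\begin{corollary}\label{cor}
Assume \textup{(V)} with $\sigma_k\equiv\sigma$. Suppose that, for some $\kappa>0$ and all $k\ge1$, the law of $X_k$ given $\F_{k-1}$ dominates $\kappa$ times Lebesgue measure on $B$. Let $p\ge1$, and build $\hat f_n$ from the pointwise balls with $t_n=p\log n$. Then for every $s>0$ there is $C$ such that, for all $n\ge2$,
\[
\sup_{f\in\Sigma(s,K)}\E|\hat f_n-f(0)|^p\le C(\log n/n)^{ps/(2s+d)} .
\]
\end{corollary}

This is the optimal adaptive rate for independent Gaussian data \cite{Lep,Gai}. It is obtained here with two moments, without stationarity and without an upper bound on $s$. Since $\Hol(s,K)\subset\Sigma(s,C_{s,d}K)$, it also applies to classical balls in every dimension, after enlarging $K$.

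\section{Proof of the main results}

We use Ville's inequality: a nonnegative supermartingale $Z$ with $Z_0\le1$ satisfies $\P[\sup_nZ_n>e^z]\le e^{-z}$.

\subsection{Proof of Proposition~\ref{prop:tests}}

By Lemma~\ref{lem:score}, applied conditionally to $\pm\zeta_k$, each $\exp S_n(\phi,f)$ is a supermartingale. Part (i) follows with
\[
T=\log_+\sup_n\sum_\phi e^{S_n(\phi,f)-c(\phi)}.
\]
For (ii), the arguments of $\chi_{a_k}$ in $S_n(\phi,g)$ and in $S_n(-\phi,g')$ add up to $2(v\sgn\phi-|\phi|)(X_{k-1})/\sigma_{k-1}\ge0$. As $\chi_{a_k}$ is odd and nondecreasing, the two scores have a nonnegative sum. Therefore
\[
\I_n(\phi)/3\le S_n(\phi,g)+S_n(-\phi,g')\le2(t+c(\phi)).\eqno\square
\]

\subsection{Proof of Theorem~\ref{th:oracle}}

Let $M_n(h)=\sum_{k\le n}\sigma_{k-1}^{-1}\ind{|X_{k-1}|\le h}U(X_{k-1}/h)\zeta_k$. By (G), the process $\exp(\theta^\top M_n-\theta^\top G_n\theta/2)$ is a supermartingale for each $\theta\in\R^D$. Integrating against $N(0,e^{-i}I)$, with $h=h_j$, gives the supermartingale
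\[
Z_n^{ij}=\det(I+e^{-i}G_n)^{-1/2}\exp\big(\tfrac12M_n^\top(G_n+e^iI)^{-1}M_n\big).
\]
Put $T=\log_+\sup_n\sum_{i\in\Z,\,j\ge0}(2+|i|)^{-2}(2+j)^{-2}Z_n^{ij}$. Then $\P[T>z]\le e^{-z}$ for $z\ge0$.

Fix $n$, drop it from the notation, and let $h=h_j\in\HH$. For $i=\lfloor\log\lambda\rfloor$ we have $G+e^iI\preceq2G$ and $\det(I+e^{-i}G)\le(1+e)^D\det(G/\lambda)$. Hence
\[
M^\top G^{-1}M\le4T+8\log(2+|i|)+8\log(2+j)+2\log\det(I+e^{-i}G)\le8(T+\psi).
\]
By the Cauchy--Schwarz inequality, $|\hat f(h)-\tilde f(h)|^2\le8(T+\psi)/\Lambda$.

Let $\xi=0$ if $T\le t$. If $T>t$, let $\xi=\sqrt{2\rho}\,\uu\,e^{(T-t)/\rho}$, read as $\infty$ if $\rho=0$. Write $1/\Lambda=\uu^2e^{2y}$. For $\rho>0$ we have $\sup_y(T-t-\rho y)e^{2y}=\frac\rho2e^{2(T-t)/\rho-1}$, so in all cases
\[
|\hat f(h)-\tilde f(h)|\le u(h)+\big(8(T-t-\rho y_+)_+\,\uu^2e^{2y}\big)^{1/2}\le u(h)+\xi .
\]
Take $v>R\vee\xi$, and $h\in\HH$ with $W(h)\vee u(h)\le v$. For every level $u\ge v$ we have $H_u\le h$, so
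\[
|\hat f(H_u)-f(0)|\le u(H_u)+\xi+W(h)+u(H_u)\le4u .
\]
Thus $f(0)\in I_u$ for all these levels. The least of them, $u^*$, is at most $2v$, and $\hat u\le u^*$. Both $f(0)$ and $\hat f^{\rm L}$ lie in $I_{u^*}$, so they differ by at most $16v$.

We conclude that the error is at most $16(R\vee\xi)$. Since $R\ge\uu$, an error above $16zR$ requires $\xi>z\uu$. This forces $T>t$ and, if $\rho>0$, also $T>t+\rho\log(z/\sqrt{2\rho})$. \hfill$\square$

\subsection{Proof of the comparison in Remark~\ref{rem:DG}}\label{sec:compare}

With largest bandwidth $1$, the objects of \cite{DG} are as follows. Let $L=L_N$ and $\psi^\circ(h)=1+b\log(1/h)$, and let $u^\circ=(\psi^\circ/L)^{1/2}$ on the grid points where $L>0$. Let $\HH^\circ=\{h:u^\circ(h)\le u_0\}$. The function $W(h)$ bounds $|\tilde f_N(h')-f(0)|$ for all $h'\le h$ in $\HH^\circ$, and
\[
\bar W(h)=(W(h)\vee\delta_0h^{\alpha_0})\wedge u_0,\qquad H^*=\min\{h:u^\circ(h)\le\bar W(h)\}.
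\]
On $\Omega'$ the bandwidth $H^*$ exists and $W(H^*)\le u_0$. Multiplying $\sigma_k$ by a constant to obtain (G) only changes the constants below, which may depend on all the fixed parameters.

Put $\delta=\delta_0\wedge u_0$, $\HH_N=\HH^\circ$ and $\uu_N=\min_h(\delta h^{\alpha_0}\vee u^\circ(h))$. Work on $\Omega'$ and let $v=\bar W(H^*)$. Then $H^*\in\HH_N$, $W_N(H^*)\le v$ and $\uu_N\le v\le u_0$. For $h<H^*$ we have $u^\circ(h)\ge u^\circ(qH^*)>\bar W(qH^*)$, so $\uu_N\ge\delta(qH^*)^{\alpha_0}$.

Consequently, with $H^*=h_j$, the quantities $|\log v|$, $\log(v/\uu_N)$ and $\log(2+j)$ are at most $C\psi^\circ(H^*)$. At $H^*$ we also have $1\le\psi^\circ\le v^2L$, whence
\[
\log(3+|\log L|)\le2+v^2L+2|\log v|,\qquad \log_+\frac1{\uu_N\sqrt L}\le\log\frac v{\uu_N}.
\]
Every term of the bracket defining $u_N(H^*)$ is therefore at most $Cv^2L$. This gives $u_N(H^*)\le Cv$ and $R_N\le Cv$. \hfill$\square$

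\subsection{Proof of Theorem~\ref{th:main}}

Write $\ell=\ell_n$, $\eta=e^{-\ell}$ and $t=t_n$, so that $\eta^2L_n(1)\le1$. Let $g,g'\in F_s\cap\A_n(t)$ and $v=(g'-g)/2\in F_s$. We shall construct $v_1$ such that
\begin{equation}\label{eq:goal}
v_1\in F_s,\qquad v_1(0)=v(0)/C,\qquad \I_n(v_1)\le C(t+\pi_n(s)).
\end{equation}
For rational $s$, this bounds the diameter of $J_n(s)$ by $2C\omega_n(s,C(t+\pi_n(s)))$. If $T\le t$ and $f\in F_s$, that set contains $f(0)$ and $\hat f_n$, and the theorem follows.

For irrational $s$, let rational $s'$ increase to $s$. The constants below stay bounded, and $\omega_n(s',\cdot)\downarrow\omega_n(s,\cdot)$ by compactness. Indeed, from near-maximizers one extracts a subsequence whose coefficients and values at the design points converge, or, for classical balls, one applies the Arzel\`a--Ascoli theorem.

\subsubsection{Pointwise balls, and classical balls with $s\le1$}

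In both cases $v\in\Sigma(s,1)$. Let $i=\lfloor\ell\log s\rfloor$ and $\tilde s=e^{i/\ell}$, so that $s(1-1/\ell)\le\tilde s\le s$. Separating the cases $|y|^s\ge\eta$ and $|y|^s<\eta$ gives $|y|^{\tilde s}\le e(|y|^s+\eta)$ on $B$. Lemma~\ref{lem:net}, applied with $\tilde s$, provides $\phi\in\Phi(\tilde s,\ell)$ with $c(\phi)\le C\pi_n(s)$ and
\begin{equation}\label{eq:bracket}
\phi v\ge\phi^2,\qquad|v(y)|\le23\big(|\phi(y)|+|y|^s+\eta\big)\quad\text{on }B .
\end{equation}
Define
\[
v_1(y)=\tfrac1{46}\sgn v(y)\,\big(|v(y)|-23|y|^s\big)_+ .
\]
Since $|46v_1-v|\le23|y|^s$, we have $v_1\in\Sigma(s,1)$. If $s\le1$ and $v\in\Hol(s,1)$, then also $v_1\in\Hol(s,1)$, because soft thresholding is $1$-Lipschitz in each of its two arguments. By \eqref{eq:bracket}, $|v_1|\le|\phi|\vee\eta$. Proposition~\ref{prop:tests}(ii) yields
\[
\I_n(v_1)\le\I_n(\phi)+\eta^2L_n(1)\le6(t+c(\phi))+1,
\]
which proves \eqref{eq:goal}.

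\subsubsection{Classical balls with $d=1$ and $s>1$}

Thresholding would now destroy smoothness. We show instead that a bounded number of tests control $v$ up to a place where it can be cut off. Let $m=m_s\ge1$.

\emph{Local tests.} Let $z\in\eta\Z\cap B$. The function $y\mapsto v(z+y)$, continued by its Taylor polynomial at $0$ where $z+y\notin B$, belongs to $\Sigma(s,1)$. By \eqref{eq:bracket} there is $\phi_z\in\Phi$, of cost at most $C\ell$, with $\phi_zv\ge\phi_z^2$ and
\[
|v(y)|\le23\big(|\phi_z(y)|+|y-z|^s+\eta\big)\qquad(y\in B,\ |y-z|\le1).
\]
Put $r(y)=\frac12(|v(y)|/46)^{1/s}\le\frac12$ and $B_y=[y-r(y),y+r(y)]$. If $z$ is within $\eta$ of $B_y$, then $|y-z|\le1$ and $|y-z|^s\le|v(y)|/46+2^s\eta$. For such $z$ we obtain
\begin{equation}\label{eq:pierce}
|v(y)|\le C\big(|\phi_z(y)|\vee\eta\big).
\end{equation}

\emph{Selecting the tests.} Scan the design points $y\in[0,1]$ in increasing order. Stop as soon as the intervals $B_y$ seen so far include $m+1$ pairwise disjoint ones, or when the points are exhausted. Each step increases the maximal number of disjoint intervals by at most one, so this number is at most $m+1$ at the end. For finitely many closed intervals, it equals the least number of points needed to meet them all. These points can be taken in $B$. Rounding them to $\eta\Z\cap B$, we find at most $m+1$ values of $z$ such that every scanned point satisfies \eqref{eq:pierce} for one of them.

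\emph{Cutting off.} If $m+1$ disjoint intervals were never found, put $\vartheta_+\equiv1$. Otherwise let $y_0<\dots<y_m$ be their centers, $J=[y_0,y_m]$ and $\gamma_i=\min_{j\ne i}|y_i-y_j|$. Disjointness gives $r(y_i)\le\gamma_i$, that is, $|v(y_i)|\le C\gamma_i^s$.

Let $P$ be the polynomial of degree at most $m$ that interpolates $v$ at the $y_i$. The $i$-th Lagrange polynomial is bounded on $J$ by $(|J|/\gamma_i)^m$. Since $s>m$, we get $|P|\le C|J|^s$ on $J$. By equivalence of norms on polynomials, $|P^{(k)}|\le C|J|^{s-k}$ there. By Rolle's theorem, $(v-P)^{(k)}$ has a zero in $J$ for each $k\le m$. As $P^{(m)}$ is constant, $|(v-P)^{(m)}|\le|J|^{s-m}$ on $J$. Integrating repeatedly, we reach
\[
|v^{(k)}|\le C|J|^{s-k}\quad\text{on }J,\qquad 0\le k\le m .
\]
Let $\vartheta_+$ be a fixed smooth step function with values in $[0,1]$, rescaled so that it equals $1$ to the left of $J$ and $0$ to its right. Leibniz's formula and the last bounds give $v\vartheta_+\in\Hol(s,C)$. Moreover, $\vartheta_+$ vanishes at the design points in $[0,1]$ that were not scanned.

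Construct $\vartheta_-$ symmetrically from $[-1,0]$, and set $v_1=v\vartheta_+\vartheta_-/C$ with $C$ large. Then $v_1\in\Hol(s,1)$ and $v_1(0)=v(0)/C$. At every design point in $B$ we have $|v_1|\le\eta\vee\max_z|\phi_z|$, with at most $2m+2$ values of $z$. Proposition~\ref{prop:tests}(ii) gives
\[
\I_n(v_1)\le1+\sum_z\I_n(\phi_z)\le C(t+\ell),
\]
which is \eqref{eq:goal}. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:frozen}}

Choose $g\in F_s$, vanishing outside $B$, with $g(0)>r$ and $\I_n(g)\le t$. We compare $f=g$ with $f=-g$. Under (G), take Gaussian errors. The Kullback divergence is at most $2t$, so by the Bretagnolle--Huber inequality the two errors of any test add up to at least $e^{-2t}/2$.

Under (V), put $a=g(X_{k-1})/\sigma_{k-1}$. Let $Y_k=0$ with probability $1/(1+a^2)$, and $Y_k=\pm\sigma_{k-1}(1+a^2)/a$ otherwise. The mean is $\pm g(X_{k-1})$ and the variance is at most $\sigma_{k-1}^2$. Under both hypotheses all responses vanish with probability at least $e^{-t}$, and this proves the claim. \hfill$\square$

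\subsection{Proof of Theorem~\ref{th:price}}

Since $\log(1+a^2)\ge a^2/2$ for $|a|\le1$, it is enough to treat $\I(a)=a^2$, here and in Theorem~\ref{th:limits}.

\subsubsection{The case $s\le1$}

Let $b=\lceil\log n\rceil$, $J=\lfloor\log n/\log b\rfloor$ and $\tau=\frac12\log J$. For $1\le j\le J$ put $n_j=b^j$ and $\theta_j=(\tau/n_j)^{1/2}$. Design $j$ stays at $0$ for $n_j$ steps and then at a fixed point outside $B$. For this design $\omega_n(s,t)\le(t/n_j)^{1/2}$. With $c=1/(16A^2)$ and $n$ large, we thus have $A\omega_n(s,cp_n)<\theta_j/2$.

Suppose that $\hat f$ fails with probability less than $1/20$ for all designs and all $f\in F_s$. We use only $f=0$ and $f=\theta_j\ind B$. Let $E_j$ be the event that, under design $j$, the conditional probability of $\{\hat f\ge\theta_j/2\}$ given $Y_1,\dots,Y_{n_j}$ is at least $1/2$. This conditional probability is the same for the functions just listed. Let $Q_j$ be the law of independent $N(\theta_j,1)$ variables, with $\theta_0=0$.

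Design $j$ with $f=\theta_j\ind B$ shows that $Q_j(E_j)\ge9/10$. Next take $f=0$, and leave the origin at the first $n_j$ such that $E_j$ occurs, or at $n_J$ if there is none. This design is predictable, and it shows that $Q_0(\bigcup_jE_j)\le1/10$.

On the first $n_{j-1}$ variables, $Q_j$ and $Q_0$ are within $\frac12(\tau/b)^{1/2}=o(1)$ in total variation. The disjoint events $E_j'=E_j\setminus\bigcup_{i<j}E_i$ therefore satisfy $Q_j(E_j')\ge1/2$. On the first $n_j$ variables, $dQ_j/dQ_0$ has second moment $e^\tau$ under $Q_0$. The Cauchy--Schwarz inequality gives $Q_0(E_j')\ge e^{-\tau}/4$. Summing over $j$ yields $1\ge\sqrt J/4$, which is false for large $n$.

\subsubsection{The case $s>1$}

\begin{lemma}\label{lem:RM}
Let $b\ge2$ be an integer, $\hat\theta_0=0$ and $\hat\theta_k=\hat\theta_{k-1}-Y_k/(b+k)$. Under $P_0$, let $Y_k=\zeta_k$. Under $P_1$, let $Y_k=\hat\theta_{k-1}-\theta+\zeta_k$, where $\theta\sim N(0,1/b)$ is independent of the noise. Then:
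\begin{itemize}
\item[(i)] for the laws of any number of responses, $\mathrm{KL}(P_1\|P_0)\le1/(2b)$;
\item[(ii)] $P_0[\sup_k|\hat\theta_k|>z]\le2e^{-bz^2/2}$ for $z>0$;
\item[(iii)] under $P_0$ the variables
\[
V_i=\min_{x\in\R}\sum_{2^ib\le b+k<2^{i+1}b}(\hat\theta_k-x)^2,\qquad i\ge0,
\]
are independent, and $P_0[V_i\ge1/64]\ge1/12$.
\end{itemize}
\end{lemma}

Put $\bar s=s\wedge2$, $h=n^{-1/(2\bar s)}$ and $b=\lceil n^{(1+1/\bar s)/2}\rceil$. Then $bh^2\to\infty$ and $\log(n/b)\asymp\log n$. Take
\[
X_{k-1}=x_ke_1,\quad x_k=h+4\hat\theta_{k-1},\qquad f_\theta(y)=(y_1-h)/4-\theta .
\]
The function $f=0$ produces the law $P_0$, and the mixture of the $f_\theta$ produces $P_1$. With probability tending to one, $f_\theta\in F_s$ and $|f_\theta(0)|\ge h/5$.

By Lemma~\ref{lem:RM}(ii) and (iii), with $P_0$-probability tending to one, all $x_k$ lie in $[0,2h]$ and $\sum_k(x_k-\bar x)^2\ge c_1\log n$. Here $\bar x$ is their mean and $c_1=c_1(s)>0$. On this event let $g\in F_s\subset F_{\bar s}$ satisfy $\I_n(g)\le t$. For some $a_1$, we have $|g(x_ke_1)-g(0)-a_1x_k|\le(2h)^{\bar s}\le4n^{-1/2}$ for all $k$. Hence
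\[
n\big(g(0)+a_1\bar x\big)^2+a_1^2\sum_k(x_k-\bar x)^2\le(\sqrt t+4)^2,
\]
and so
\[
\omega_n(s,t)\le(\sqrt t+4)\Big(n^{-1/2}+\frac{2h}{\sqrt{c_1\log n}}\Big).
\]
For small $c$ and large $n$ this gives $A\omega_n(s,c\log n)<h/10$.

By Lemma~\ref{lem:RM}(i), the total variation distance between $P_0$ and $P_1$ tends to zero. The last bound thus holds with probability tending to one under both laws, and
\[
P_0[|\hat f|\ge h/10]+P_1[|\hat f|<h/10]\ge1-o(1).
\]
Outside events of probability $o(1)$, each of these two events implies an error of at least $h/10$. So $\hat f$ fails with probability at least $1/2-o(1)$, for $f=0$ or for some $f_\theta\in F_s$. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:limits}}

(a) We run the preceding design on many parallel lines. Put $a=(s\wedge2)-1$, fix an integer $p>3s\vee a^{-1}$, and let
\[
M=\lfloor n^{1/(p+1)}\rfloor,\quad b=M^p,\quad h=M^{-1/2},\quad\Delta=M^{-3/2},\quad\epsilon=b^{-1/2}\log M .
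\]
For $0\le j<M$ let $z_j=he_1+j\Delta e_2$. For each $j$ in turn, restart the recursion of Lemma~\ref{lem:RM} and make $b$ observations at the points $z_j+4\hat\theta_{k-1}e_1$. The remaining observations are made far outside $B$, where all functions are set to zero. Let $\varphi$ be smooth, supported in $(-\frac12,\frac12)$, with $\varphi(0)=1$. Put
\[
f_\theta(y)=(y_1-h)/4-\sum_{0\le j<M}\theta_j\varphi(y_2/\Delta-j),
\]
with independent $\theta_j\sim N(0,1/b)$. The divergence of this mixture from the law under $f=0$ is at most $M/(2b)\to0$. With probability tending to one, $\max_j|\theta_j|\le\epsilon$. Then $|f_\theta(0)|\ge h/5$, and $f_\theta\in\Hol(s,1)$ because $\epsilon\Delta^{-s}\to0$.

Under $f=0$, with probability tending to one, all the $|\hat\theta_k|$ are at most $\epsilon$, and $V_0\ge1/64$ on at least $M/24$ lines. On this event take $t\ge1$ and $g\in\Hol(s,1)\subset\Hol(1+a,1)$ with $\I_n(g)\le t$. Linearize $g$ at $z_j$ on line $j$. The squared remainders add up to at most $Mb(4\epsilon)^{2+2a}$, which tends to zero since $pa>1$. Writing $V_0^{(j)}$ for the value of $V_0$ on line $j$, we get
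\[
16\sum_jV_0^{(j)}\,\partial_1g(z_j)^2\le(\sqrt t+1)^2 .
\]
So $|\partial_1g(z_j)|\le C\sqrt t\,h$ for some $j$. As $|z_j-z_0|\le h$, it follows that $|\partial_1g(z_0)|\le C\sqrt t\,h^a$. Some design point on line $0$ has $|g|\le(t/b)^{1/2}$, whence $|g(z_0)|\le(t/b)^{1/2}+4\epsilon\le C\sqrt t\,h^2$. Taylor's formula at $z_0$ now gives $|g(0)|\le C\sqrt t\,h^{1+a}$.

Thus $n^c\omega_n(s,n^c)=o(h)$ for $c=a/(4p+4)$. We conclude with the test $\{|\hat f|\ge h/10\}$ as before.

\smallskip
(b) Let $h=n^{-1/4}$ and $h'=h+h^{3/2}$. Make at least $\lfloor n/2\rfloor$ observations at each of these two points, and none elsewhere. If $t\ge1$ and $\I_n(g)\le t$, then $|g(h)|$ and $|g(h')|$ are at most $C\sqrt t\,h^2$. For $g\in\Sigma(1,h^{1/2})$ this gives $|g(0)|\le C\sqrt t\,h^{3/2}$. For $g\in\Sigma(2,1)$ it bounds the linear coefficient by $C\sqrt t\,h^{1/2}$, and the same bound on $|g(0)|$ follows. Both moduli are therefore at most $C\sqrt t\,h^{3/2}$.

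The functions $(y-h)/2\in\Sigma(2,1)$ and $\frac12h^{3/2}\ind{y=h'}\in\Sigma(1,h^{1/2})$ agree on the design and differ by $h/2$ at $0$. For one of them, the error is at least $h/4$ with probability at least $1/2$. The claim follows with $c=1/13$. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor}}

By compactness of the unit sphere of polynomials of degree at most $m_s$, there are finitely many balls $B_i\subset B$ such that each such polynomial satisfies $|P|\ge\frac12\sup_B|P|$ throughout one of them. Let $h=(\log n/n)^{1/(2s+d)}$, and let $N_i$ count the design points in $hB_i$. Successive conditioning gives $\E e^{-N_i}\le e^{-cnh^d}$. So all $N_i\ge c'nh^d$, except with probability at most $Ce^{-c'nh^d}$.

On this event, let $g\in\Sigma(s,K)$ with $g(0)\ge4Kh^s$. Then $|g|\ge g(0)/4$ on one of the balls $hB_i$. Since $|g|\le K$, we obtain $\I_n(g)\ge c''nh^dg(0)^2$. Hence $\omega_n(s,C\log n)\le C'h^s$. Theorem~\ref{th:main} bounds the error by a multiple of $h^s$, except with probability $n^{-p}+Ce^{-c'nh^d}$. The error is always at most $2K$, and the result follows. \hfill$\square$

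\section{Proof of the Lemmas}

\subsection{Proof of Lemma~\ref{lem:score}}

Under (G), take $\chi_a(z)=az$. The expectation is then at most $e^{-a^2/2}$.

Under (V), suppose first that $a^2\le15$. Let $\chi(z)=\sgn(z)\log(1+|z|+z^2/2)$, which satisfies $e^{\chi(z)}\le1+z+z^2/2$. Put $\chi_a(z)=\chi(az/(1+a^2))$. Then
\[
\E e^{\chi_a(\zeta-a)}\le1-\frac{a^2}{2(1+a^2)}\le e^{-\I(a)/6}.
\]
The last step uses $3(1-e^{-y})\ge y$ on $[0,\log16]$, which follows from concavity and the values at the endpoints.

If $a^2>15$, put $\chi_a(z)=\frac12\I(a)\sgn z$. Cantelli's inequality gives $\P[\zeta\ge a]\le e^{-\I(a)}$. The expectation is thus at most $2e^{-\I(a)/2}\le e^{-\I(a)/4}$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:net}}

Put $\eta=e^{-\ell}$, $\delta=\frac14\eta^{(1-1/s)_+}$ and $w(y)=|y|^s+\eta$. On $B$ we have $4\delta|y|\le w(y)$. This is clear for $s\le1$, and follows from Young's inequality for $s>1$. Let $D=\binom{m_s+d}{d}$.

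Let $\mathcal U$ consist of $0$ and of the numbers $\pm(1+\delta)^{-k}$, $k\ge0$, of modulus at least $\eta/2$. It has at most $C\ell/\delta$ elements. Every $u\in[-1,1]$ is within $\delta|u|+\eta$ of one of them.

Consider the polynomials of degree at most $m_s$ without constant term, normed by the $\ell^1$ norm of their coefficients. Let $\mathcal N$ be a symmetric $\delta$-net of their unit ball, with at most $2(3/\delta)^{D-1}$ elements. Define $\Phi(s,\ell)$ as the set of functions
\[
\phi=\tfrac12\sgn(Q)\,(|Q|-2w)_+\ind B,\qquad Q\in\mathcal U+\mathcal N .
\]
It is symmetric and has the stated cardinality.

Write $v\in\Sigma(s,1)$ as $u+P+r$, where $u=v(0)$, the polynomial $P$ lies in the unit ball above, and $|r(y)|\le|y|^s$. Obtain $Q$ by rounding $u$ and $P$. Since $|u|\le|v(y)|+|y|+|y|^s$, we have on $B$
\[
|v-Q|\le\delta|u|+\eta+\delta|y|+|y|^s\le\delta|v|+2\delta|y|+(1+\delta)|y|^s+\eta\le\tfrac14|v|+2w .
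\]
Where $|Q|>2w$, this forces $v$ to have the sign of $Q$, and gives $|Q|-2w\le\frac54|v|$. Hence $\phi v\ge\phi^2$. Finally, $\frac34|v|\le|Q|+2w\le2|\phi|+4w$, so $|v|\le6(|\phi|+w)$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:RM}}

Under $P_1$, the response $Y_k$ reveals $\hat\theta_{k-1}-Y_k=\theta-\zeta_k$. By induction, the posterior law of $\theta$ after $k$ steps is $N(\hat\theta_k,1/(b+k))$. The $Y_k$ are therefore independent with laws $N(0,1+1/(b+k-1))$. The divergence is at most $\frac14\sum_{k\ge b}k^{-2}\le1/(2b)$, which is (i).

Under $P_0$, the sequence $\hat\theta_k=-\sum_{i\le k}\zeta_i/(b+i)$ is a Gaussian martingale with variance at most $1/b$. This gives (ii).

For (iii), the $i$-th block has $p=2^ib$ indices, and $V_i=(2p)^{-1}\sum_{k,k'}(\hat\theta_k-\hat\theta_{k'})^2$ with $k,k'$ in the block. Different blocks involve disjoint sets of noise variables, so the $V_i$ are independent. Moreover,
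\[
\E V_i\ge\frac1{2p}\sum_{k,k'}\frac{|k-k'|}{4p^2}=\frac{p^3-p}{24p^3}\ge\frac1{32}.
\]
A nonnegative quadratic form in centered Gaussian variables satisfies $\E V_i^2\le3(\E V_i)^2$. The Paley--Zygmund inequality gives $P_0[V_i\ge\E V_i/2]\ge1/12$. \hfill$\square$

\end{document}
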